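# Optimal separability criteria from the coincidence bound for mutually unbiased measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separability criteria based on mutually unbiased measurements (MUMs) rest on a bound for the local indices of coincidence. We determine the strongest bipartite criterion that follows from this bound. It is a single parameter-free inequality for the Lorentz singular values of the measured correlation matrix, and it applies to any local dimensions, efficiencies and numbers of measurements. It implies the enhanced realignment criterion and the recent bordered trace-norm criteria, improves the associated concurrence bounds, and detects bound entangled states that all of them miss. We extend it to $k$-separability. We also find the sharp form of the multipartite criterion of Liu, Gao and Yan. For $m$ qudits and $M$ mutually unbiased bases, their threshold $1+(M-1)/d$ drops to $1+(M-1)/d^{m-1}$.

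## Introduction

Entanglement is the resource behind teleportation, dense coding and many cryptographic protocols, and deciding whether a state has it is a basic problem [1]. Standard tests include positivity of the partial transpose (PPT) [2], realignment [3] and the covariance matrix criterion [4].

For an unknown state, one wants tests expressed in the statistics of a few local measurements. Spengler *et al.* [5] built such a test from mutually unbiased bases (MUBs). Complete sets of MUBs are known only in prime-power dimensions, whereas the MUMs of Kalev and Gour [6] form complete sets in every dimension. Criteria using MUMs were given for two qudits in [7, 8]. Liu, Gao and Yan [9] extended them to any number of parties and to unequal dimensions.

Later work proceeded in two directions. One subtracts the product of the marginals [10, 11], as in the enhanced realignment criterion [12]. The other takes the trace norm of a matrix of outcome probabilities, possibly with an adjustable border [13–17]. The most general criteria of this kind that we know are those of Xie, Chu and Fei [18, 19], which allow matrix-valued borders and also bound the concurrence. All these bipartite criteria use the same local information, a quadratic bound equivalent to a bound on the purity.

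In this paper we extract everything that this bound implies for two parties (Theorem 2). The resulting criterion is strictly stronger than those just listed (Theorem 3 and two examples), and it quantifies entanglement (Theorem 4). For many parties we sharpen the inequality of [9] (Theorem 1) and strengthen the correlation-tensor criteria (Theorem 5).

The underlying geometry is known. Verstraete, Dehaene and De Moor [20] introduced Lorentz singular values for two qubits, with a variational characterization. Hildebrand [21] obtained the normal form and the extreme rays of positive maps between Lorentz cones of any dimension; see also [22]. Our contribution is to apply this geometry to qudit measurement statistics and to prove the comparison and quantification theorems.

## Preliminaries

Measurements $\{P_n^{(b)}\}_{n=1}^d$, $b=1,\dots,M$, on $\mathbb C^d$ are MUMs of efficiency $\kappa\in(1/d,1]$ if [6]

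$$\mathrm{Tr}P_n^{(b)}=1,\qquad \mathrm{Tr}\big(P_n^{(b)}P_{n'}^{(b')}\big)=\frac1d+v^2\delta_{bb'}\Big(\delta_{nn'}-\frac1d\Big),\qquad v=\sqrt{\frac{\kappa d-1}{d-1}}.$$

MUBs have $\kappa=v=1$.

We call a family $\{G_\mu\}$ of traceless Hermitian operators *tight* if its Gram matrix $\mathrm{Tr}(G_\mu G_\nu)$ is an orthogonal projector. It is *complete* if it also spans all traceless Hermitian operators. Any set of MUMs gives a tight family

$$G_{b,n}=\big(P_n^{(b)}-I/d\big)/v,$$

which is complete when $M=d+1$. Centring and rescaling a SIC-POVM or an $(N,M)$-POVM [15] also gives a tight family.

For Hermitian $X$ put

$$r(X)=(\mathrm{Tr}\,XG_\mu)_\mu,\qquad x(X)=\big(c\,\mathrm{Tr}X,\ r(X)\big),\qquad c=\sqrt{1-1/d}.$$

By tightness, $|r(X)|$ is the Hilbert–Schmidt norm of the projection of $X$ onto the span of the family. Hence $|r(\sigma)|^2\le\mathrm{Tr}\sigma^2-1/d\le c^2$ for every state $\sigma$. For MUMs, with $p_{b,n}=\mathrm{Tr}(\sigma P_n^{(b)})$, this is the coincidence bound [8]

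$$\sum_{b,n}p_{b,n}^2=\frac Md+v^2|r(\sigma)|^2\le\frac{M-1}{d}+\kappa. \tag{1}$$

Equivalently, $x(\sigma)$ lies in the self-dual Lorentz cone $L=\{(x_0,\vec x):x_0\ge|\vec x|\}$. We write $\eta=\mathrm{diag}(1,-1,\dots,-1)$ and $\eta(x)=x^T\eta x$, and use the same symbols in every dimension. If the traceless parts of $X$ and $Y$ lie in the span of the family, then

$$x(X)^T\eta\,x(Y)=\mathrm{Tr}X\,\mathrm{Tr}Y-\mathrm{Tr}(XY). \tag{2}$$

Now let $\rho$ be a state on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$, with a tight family on each side. Adjoin $G^{(i)}_0=c_iI$ and define

$$T(\rho)_{\mu\nu}=\mathrm{Tr}\big[\rho\,G^{(1)}_\mu\otimes G^{(2)}_\nu\big],\qquad\mu,\nu\ge0.$$

For MUMs, $T(\rho)$ is a linear function of the joint outcome probabilities.

A real matrix $T$ is *Lorentz-positive* if $y^TTz\ge0$ for all $y,z\in L$. Every $T(\rho)$ has this property, because self-duality gives $\sum_\mu y_\mu G_\mu\ge0$ for $y\in L$. Throughout, $\|\cdot\|_1$ is the trace norm and $\langle W,T\rangle=\mathrm{Tr}(W^TT)$.

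## Detection of bipartite and multipartite entanglement

Fix a partition of the parties into $k$ blocks. As in [9], a state is called $k$-separable if it is a mixture of states that are products over these blocks. It is fully separable if this holds with one party in each block.

We begin by extending (1) to higher powers. For integers $q\ge2$ define

$$h_q(t)=\frac{(1+(d-1)t)^q+(d-1)(1-t)^q}{d^q},\qquad B_q(d,\kappa)=\frac{M-1}{d^{q-1}}+h_q(v).$$

Then $B_2$ is the right-hand side of (1).

**Lemma 1.** *For $M$ MUMs and any state, $\sum_{b,n}p_{b,n}^q\le B_q(d,\kappa)$.*

**Proof.** Define $t_b\ge0$ by $\sum_np_{b,n}^2=1/d+c^2t_b^2$. By (1), $\sum_bt_b^2\le v^2\le1$.

We first treat one measurement, where the extremal distribution is known [23]. Put $p_+=(1+(d-1)t_b)/d$ and $p_-=(1-t_b)/d\ge0$. The numbers $p_{b,n}-1/d$ sum to zero, so the Cauchy–Schwarz inequality gives $p_{b,n}\le p_+$.

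Let $R$ be the polynomial of degree at most two that interpolates $p^q$ at the nodes $p_-,p_-,p_+$. For $0\le p\le p_+$, the Hermite remainder formula gives

$$p^q-R(p)=\gamma\,(p-p_+)(p-p_-)^2\le0,$$

where $6\gamma\ge0$ is the third derivative of $p^q$ at a nonnegative point. The vectors $(p_{b,n})_n$ and $(p_+,p_-,\dots,p_-)$ have equal sums and equal sums of squares. Therefore

$$\sum_np_{b,n}^q\le\sum_nR(p_{b,n})=p_+^q+(d-1)p_-^q=h_q(t_b).$$

Next expand

$$h_q(t)=d^{1-q}+d^{-q}\sum_{j=2}^q\binom qj\big[(d-1)^j+(-1)^j(d-1)\big]t^j.$$

All coefficients are nonnegative, and $\sum_bt_b^j\le v^j$ for $j\ge2$. Hence $\sum_bh_q(t_b)\le(M-1)d^{1-q}+h_q(v)$. $\square$

**Theorem 1.** *For $i=1,\dots,m$, let $\{P^{(b)}_{i,n}\}$ be $M$ MUMs of efficiency $\kappa_i$ on $\mathbb C^{d_i}$, with outcomes labelled in any order. Put $d=\min_id_i$ and*

$$J(\rho)=\sum_{b=1}^M\sum_{n=1}^d\mathrm{Tr}\Big[\rho\bigotimes_{i=1}^mP^{(b)}_{i,n}\Big].$$

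*If $\rho$ is fully separable, then*

$$J(\rho)\le\min_{U\subseteq\{1,\dots,m\},\ |U|\ge2}\ \prod_{i\in U}B_{|U|}(d_i,\kappa_i)^{1/|U|}. \tag{3}$$

*For equal dimensions and efficiencies this gives $J(\rho)\le B_m(d,\kappa)$. That value is attained whenever $P^{(b)}_{i,n}=v|e^{(b)}_{i,n}\rangle\langle e^{(b)}_{i,n}|+(1-v)I/d$ for MUBs $\{e^{(b)}_{i,n}\}$. In particular, for any MUBs the maximum of $J$ over fully separable states is exactly $1+(M-1)/d^{m-1}$.*

**Proof.** By linearity we may take a product state, for which $J=\sum_{b}\sum_{n\le d}\prod_ip^{(i)}_{b,n}$. Discard the factors with $i\notin U$, which are at most 1. Apply Hölder's inequality with all exponents equal to $|U|$, extend each sum to all $d_i$ outcomes, and use Lemma 1. This proves (3).

For attainment take $\bigotimes_i|e^{(1)}_{i,1}\rangle$. The first setting contributes $h_m(v)$, and every other setting contributes $d^{1-m}$. $\square$

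The terms with $|U|=2$ in (3) reproduce Theorem 5 of [9], which implies the other four theorems of that paper.

The improvement matters already for MUBs in equal dimensions. Define isometries $V_b|n\rangle=\bigotimes_i|e^{(b)}_{i,n}\rangle$. The maximum of $J$ over *all* states is $\|\sum_bV_bV_b^\dagger\|$, which equals the norm of the block matrix $(V_b^\dagger V_{b'})$. Its diagonal blocks are identities. Each off-diagonal block has $d^2$ entries of modulus $d^{-m/2}$, so its norm lies between $d^{(1-m)/2}$ and $d^{1-m/2}$. Thus every state satisfies

$$J\le1+(M-1)d^{1-m/2}.$$

For $m\ge4$, no state can therefore exceed the threshold $1+(M-1)/d$ of [9]. On the other hand, for $M=2$ the maximum is $1+\|V_1^\dagger V_2\|\ge1+d^{(1-m)/2}$. This exceeds our threshold $1+d^{1-m}$ for every $m\ge2$ and every $d$.

The quantity $J$ uses only equal settings and equal outcomes. To use all the statistics we need a second lemma. Let $\mathcal E$ be the set of real matrices $W$, of any shape, such that

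$$WL\subseteq L,\qquad\eta(Wx)\ge\eta(x)\ \text{ for all }x.$$

This set is closed under products. It contains the orthochronous Lorentz transformations and every $1\oplus K$ with $\|K\|\le1$.

**Lemma 2.** *Let $T$ be Lorentz-positive.*

*(a) The eigenvalues of $T\eta T^T\eta$ are real and nonnegative. Denote their square roots by $s_0\ge s_1\ge\cdots$, and put*

$$\Delta(T)=\sum_{j\ge1}s_j-s_0.$$

*(b) $\Delta(T)=\sup_{W\in\mathcal E}\big(-\langle W,T\rangle\big)$, where $W$ has the shape of $T$. In particular, $\Delta$ is convex.*

*(c) $\Delta(A_1TA_2^T)\le\Delta(T)$ for $A_1,A_2\in\mathcal E$.*

*(d) $\Delta(T)\le0$ if and only if $T$ is a finite sum of matrices $yz^T$ with $y,z\in L$.*

Parts (a) and (d) follow readily from Hildebrand's normal form [21]. We include the argument to keep the paper self-contained.

**Proof.** (a) Let $T_\epsilon=T+\epsilon e_0e_0^T$ with $\epsilon>0$. On pairs $y,z\in L$ with $\eta(y)=\eta(z)=1$ we have $y^TT_\epsilon z\ge\epsilon y_0z_0$, so this function attains its minimum. Choose orthochronous Lorentz transformations $\Lambda_1,\Lambda_2$ that map $e_0$ to the minimizing $y$ and $z$.

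By stationarity, the zeroth row and column of $\Lambda_1^TT_\epsilon\Lambda_2$ vanish off the diagonal. Absorbing a singular value decomposition of the remaining block into $\Lambda_1,\Lambda_2$, we obtain a rectangular diagonal matrix

$$D=\Lambda_1^TT_\epsilon\Lambda_2=\mathrm{diag}(s_0,s_1,\dots),\qquad s_j\ge0.$$

Testing Lorentz-positivity on $e_0+e_j$ and $e_0-e_j$ gives $s_0\ge s_j$. Since $\Lambda_i\eta\Lambda_i^T=\eta$, the matrix $T_\epsilon\eta T_\epsilon^T\eta$ is similar to $D\eta D^T\eta=DD^T$. Letting $\epsilon\to0$ proves (a) and shows that $\Delta(T_\epsilon)\to\Delta(T)$.

(b) Write $W\in\mathcal E$ as $\begin{pmatrix}w&a^T\\ a'&K\end{pmatrix}$. The vector $x=(\sqrt{1+|a|^2},-a)$ lies in $L$ and has $\eta(x)=1$. Hence $(Wx)_0\ge1$, which means $w\ge\sqrt{1+|a|^2}$.

Applying $\eta(Wx)\ge\eta(x)$ to vectors with $x_0=0$ gives $K^TK\le I+aa^T$. So the largest singular value of $K$ is at most $w$, and all the others are at most 1. By Ky Fan's inequality, any $l\ge1$ of the numbers $|K_{jj}|$ sum to at most $w+l-1$. Consequently

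$$\sum_j\max(|K_{jj}|-1,0)\le w-1.$$

Using $s_j\le s_0$, we find

$$\langle W,D\rangle\ge s_0w-\sum_{j\ge1}s_j-s_0(w-1)=-\Delta(D),$$

with equality for $W=\mathrm{diag}(1,-1,\dots,-1)$. The map $W\mapsto\Lambda_1W\Lambda_2^T$ is a bijection on the elements of $\mathcal E$ of this shape, so (b) holds for $T_\epsilon$.

For fixed $W$, letting $\epsilon\to0$ gives $-\langle W,T\rangle\le\Delta(T)$. Conversely, $w>0$ implies $\sup_W(-\langle W,T\rangle)\ge\Delta(T_\epsilon)$ for every $\epsilon$. This proves (b).

(c) The matrix $TA_2^T$ is Lorentz-positive, since $A_2^TL\subseteq L$ by self-duality. Also $\langle W,TA_2^T\rangle=\langle WA_2,T\rangle$ with $WA_2\in\mathcal E$. Thus $\Delta(TA_2^T)\le\Delta(T)$. The definition gives $\Delta(T^T)=\Delta(T)$, so the same argument handles $A_1$.

(d) For $y,z\in L$ we have $\langle W,yz^T\rangle=y^TWz\ge0$, which proves the "if" part. Conversely, suppose $\Delta(T)\le0$. Then $\Delta(T_\epsilon)\le0$ by (b), and

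$$D=-\Delta(T_\epsilon)\,e_0e_0^T+\sum_{j\ge1}\sum_\pm\frac{s_j}2(e_0\pm e_j)(e_0\pm e_j)^T.$$

So $T_\epsilon$ has the required form. The matrices of this form make up a closed cone, because it is generated by a compact subset of the hyperplane $T_{00}=1$. Hence $T$ has this form too. $\square$

We write $\Delta(\rho)=\Delta(T(\rho))$. A real array $(p_{b,n})$ is called *admissible* if $\sum_np_{b,n}=1$ for every $b$ and $\sum_{b,n}p_{b,n}^2\le(M-1)/d+\kappa$.

**Theorem 2.** *Let party $i=1,2$ use $M_i$ MUMs of efficiency $\kappa_i$ on $\mathbb C^{d_i}$, or more generally any tight family. If $\rho$ is separable, then*

$$\Delta(\rho)=s_1+s_2+\cdots-s_0\le0. \tag{4}$$

*For MUMs, (4) holds if and only if the joint probabilities $\mathrm{Tr}[\rho\,P^{(b)}_{1,n}\otimes P^{(b')}_{2,n'}]$ are a convex combination of products of admissible arrays.*

**Proof.** A product state has $T=x(\sigma_1)x(\sigma_2)^T$, so (4) follows from Lemma 2(d).

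Let $V=\{\vec x:\sum_nx_{b,n}=0\text{ for all }b\}$. The formula $p_{b,n}=1/d+vx_{b,n}$ identifies admissible arrays with vectors $(c,\vec x)\in L$ such that $\vec x\in V$. A convex combination of products of admissible arrays therefore gives $\Delta\le0$.

Conversely, if $\Delta\le0$, write $T=\sum_ly_lz_l^T$ with nonzero $y_l,z_l\in L$. Project their spatial parts orthogonally onto the respective spaces $V$. This keeps them in $L$ and leaves $T$ unchanged. Rescale them to have zeroth components $c_1$ and $c_2$. The resulting weights sum to one, because $T_{00}=c_1c_2$. This is the required convex combination. $\square$

Thus every criterion derived only from normalization, the bound (1) and convexity is a consequence of (4). The numbers $M_1$ and $M_2$ are independent, so complete sets can be used in unequal dimensions, a case raised at the end of [9].

We next compare $\Delta$ with earlier criteria quantitatively. Let $\rho_1,\rho_2$ be the marginals, and put $r_i=r(\rho_i)$ and $g_i=c_i^2-|r_i|^2$. Define

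$$C_{\mu\nu}=\mathrm{Tr}\big[(\rho-\rho_1\otimes\rho_2)\,G^{(1)}_\mu\otimes G^{(2)}_\nu\big]\quad(\mu,\nu\ge1),\qquad E(\rho)=\|C\|_1-\sqrt{g_1g_2}.$$

For complete families, $E\le0$ is the enhanced realignment criterion [12]. For MUMs it is the centred criterion of the type studied in [10, 11].

To describe the bordered criteria, let $f_i$ be real vector-valued linear maps with

$$|f_i(X)|^2=\alpha_i(\mathrm{Tr}X)^2+\beta_i|r(X)|^2,\qquad\alpha_i\ge0,\ \beta_i>0.$$

The list of MUM probabilities has $(\alpha,\beta)=(M/d,v^2)$. Vectorization in an orthonormal Hermitian basis has $(\alpha,\beta)=(1/d,1)$, with a complete family. Choose real matrices $Y_i$ and vectors $u_i$ of matching sizes with $u_1\cdot u_2=1$, and set

$$\mathcal Q=\begin{pmatrix}Y_1Y_2^T&Y_1u_2f_2(\rho_2)^T\\ f_1(\rho_1)u_1^TY_2^T&(f_1\otimes f_2)(\rho)\end{pmatrix},\qquad Z_i=Y_i^TY_i+(\alpha_i+\beta_ic_i^2)u_iu_i^T,$$

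$$F(\rho)=\frac{\|\mathcal Q\|_1-\|Z_1^{1/2}Z_2^{1/2}\|_1}{\sqrt{\beta_1\beta_2}}.$$

The bipartite criteria of [18, 19] read $F\le0$. Special cases are realignment [3], de Vicente's criterion [24] and the trace-norm separability criteria in [13–16]. Theorem 3 of [9] follows from the case $Y_i=0$. Indeed, $J$ adds entries of the probability matrix that lie in distinct rows and columns, so it is at most the trace norm.

**Theorem 3.** *For every state and every choice of the parameters above,*

$$F(\rho)\le E(\rho)\le\Delta(\rho).$$

**Proof.** Let $U_i=\begin{pmatrix}Y_i\\ f_i(\rho_i)u_i^T\end{pmatrix}$. Then

$$\mathcal Q=U_1U_2^T+0\oplus(f_1\otimes f_2)(\rho-\rho_1\otimes\rho_2).$$

Up to an isometry, $f_i=(\sqrt{\alpha_i}\,\mathrm{Tr},\sqrt{\beta_i}\,r)$, so the second term has trace norm $\sqrt{\beta_1\beta_2}\,\|C\|_1$.

The fidelity $\mathsf F(X,Y)=\|X^{1/2}Y^{1/2}\|_1$ satisfies $\mathsf F(X+X',Y+Y')\ge\mathsf F(X,Y)+\mathsf F(X',Y')$ for positive semidefinite matrices [25]. Polar decomposition gives $\mathsf F(U_1^TU_1,U_2^TU_2)=\|U_1U_2^T\|_1$. Since $Z_i=U_i^TU_i+\beta_ig_iu_iu_i^T$, we obtain

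$$\mathsf F(Z_1,Z_2)\ge\|U_1U_2^T\|_1+\sqrt{\beta_1\beta_2g_1g_2}.$$

The triangle inequality for $\|\mathcal Q\|_1$ now yields $F\le E$.

For the second inequality, consider the linear forms

$$\tau_i(x)=x_0/c_i,\qquad\ell_i(x)=(c_i^2+|r_i|^2)\tau_i(x)-2r_i\cdot\vec x.$$

They satisfy $\tau_i\ell_i-|\vec x-\tau_ir_i|^2=\eta(x)$, so both are nonnegative on $L$. For $t_i>0$, the map

$$A_ix=\Big(\frac{t_i\tau_i+\ell_i/t_i}2,\ \frac{t_i\tau_i-\ell_i/t_i}2,\ \vec x-\tau_ir_i\Big)$$

therefore preserves $\eta(x)$ and maps $L$ into $L$. Thus $A_i\in\mathcal E$.

Take $t_1=t$, $t_2=1$ and $T'=A_1T(\rho)A_2^T$. The last diagonal block of $T'$ is $C$. Because $\ell_i(x(\rho_i))=g_i$, we also have $T'_{00}-T'_{11}=(tg_2+g_1/t)/2$. Choose a contraction $O$ with $\langle O,C\rangle=\|C\|_1$, and put $W=\mathrm{diag}(1,-1)\oplus(-O)\in\mathcal E$. Lemma 2(b,c) gives

$$\Delta(\rho)\ge-\langle W,T'\rangle=\|C\|_1-\tfrac12(tg_2+g_1/t).$$

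The supremum over $t>0$ is $E(\rho)$. $\square$

For scalar borders, it was shown in [14] that these criteria detect nothing beyond enhanced realignment. The first inequality extends this to matrix borders. The second carries over to entanglement measures, as we now show.

For a pure state $\psi=\sum_j\sqrt{\lambda_j}|jj\rangle$, let $\mathcal N(\psi)=2\sum_{j<k}\sqrt{\lambda_j\lambda_k}$. Let $\mathcal N(\rho)$ be its convex roof, which is the convex-roof extended negativity [26] up to normalization. The concurrence $\mathcal C$ is the convex roof of $2(\sum_{j<k}\lambda_j\lambda_k)^{1/2}$.

**Theorem 4.** *For any tight families, $\Delta(\rho)\le\mathcal N(\rho)$. Equality holds for all pure states when both families are complete. Consequently, the Schmidt number of $\rho$ is at least $1+\Delta(\rho)$, and*

$$\mathcal C(\rho)\ge\sqrt{\frac2{d(d-1)}}\;\Delta(\rho),\qquad d=\min(d_1,d_2). \tag{5}$$

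**Proof.** Suppose $\rho=\sum_lX_l\otimes X'_l$ with Hermitian factors. Then $T=\sum_lx(X_l)x(X'_l)^T$, so the nonzero eigenvalues of $T\eta T^T\eta$ are those of $QQ'$, where

$$Q_{ll'}=x(X_l)^T\eta\,x(X_{l'}),\qquad Q'_{ll'}=x(X'_l)^T\eta\,x(X'_{l'}). \tag{6}$$

Take complete families, so that (2) applies. Put $\pi_j=|j\rangle\langle j|$, $S_{jk}=(|j\rangle\langle k|+|k\rangle\langle j|)/\sqrt2$ and $A_{jk}=i(|j\rangle\langle k|-|k\rangle\langle j|)/\sqrt2$. Then

$$|\psi\rangle\langle\psi|=\sum_j\sqrt{\lambda_j}\pi_j\otimes\sqrt{\lambda_j}\pi_j+\sum_{j<k}\sqrt{\lambda_j\lambda_k}\,(S_{jk}\otimes S_{jk}-A_{jk}\otimes A_{jk}).$$

By (2), $Q$ and $Q'$ are block diagonal. Each pair $j<k$ contributes the Lorentz singular value $\sqrt{\lambda_j\lambda_k}$ twice. The first sum contributes the moduli of the eigenvalues of the matrix $H_{jk}=\sqrt{\lambda_j\lambda_k}(1-\delta_{jk})$.

The matrix $H$ is traceless. It is a rank-one positive matrix minus a positive diagonal matrix, so it has at most one positive eigenvalue. Its largest eigenvalue therefore equals the sum of the moduli of the others. The $2\times2$ principal submatrices show that this eigenvalue is at least every $\sqrt{\lambda_j\lambda_k}$ with $j<k$, so it is $s_0$. The contributions of $H$ cancel, and $\Delta(\psi)=\mathcal N(\psi)$.

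The vector $r$ of any tight family is the image, under a contraction, of that of an orthonormal complete family. Lemma 2(c) thus gives $\Delta(\psi)\le\mathcal N(\psi)$ in general, and convexity extends this to mixed states.

Finally, the Cauchy–Schwarz inequality shows that $1+\mathcal N(\psi)$ is at most the Schmidt rank and, as in [27], that $\mathcal C(\psi)\ge\sqrt{2/(d(d-1))}\,\mathcal N(\psi)$. Averaging over pure-state decompositions finishes the proof. $\square$

The bipartite concurrence bounds of [17–19] are (5) with $F$ in place of $\Delta$. For two qubits and complete families, $\max(\Delta,0)$ is exactly Wootters' concurrence, by [20].

The next two examples show that the improvement is strict. Passing from a complete family to any other tight family cannot increase $\|C\|_1$ or decrease $g_i$. So if $E\le0$ for complete families, then $F\le E\le0$ for all tight families and all parameters.

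**Example 1 (two bases in any dimension).** For $0<w,\zeta\le1$ let

$$\rho=(1-w)|00\rangle\langle00|+\frac{w}{2(d-1)}\sum_{j=1}^{d-1}\Big(|0j\rangle\langle0j|+|j0\rangle\langle j0|+\zeta|0j\rangle\langle j0|+\zeta|j0\rangle\langle0j|\Big).$$

This state describes a shared excitation subject to loss and dephasing. Let both parties measure only the computational and Fourier bases. The diagonal and off-diagonal parts of $\rho$ then fill separate blocks of $T$.

The diagonal part is $\pi_0\otimes X+X\otimes\pi_0$, where $X=[(1-w)\pi_0+w\omega]/2$ and $\omega=(I-\pi_0)/(d-1)$. By (2) and (6), $QQ'$ is triangular with both diagonal entries equal to $w^2/4$. The Fourier block has entries $\frac{w\zeta}{d(d-1)}(\delta_{nn'}-1/d)$. Hence $s_0=s_1=w/2$ and

$$\Delta=w\zeta/d>0.$$

Two bases per party thus detect the whole family.

With complete families, the off-diagonal block has $2(d-1)$ singular values $w\zeta/(2(d-1))$, so $\Delta=w\zeta$. This equals $\mathcal N(\rho)$, because $\rho$ is a mixture of product states with two-level Bell states of total weight $w\zeta$.

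For comparison, the diagonal part of $\rho-\rho_1\otimes\rho_2$ is $-\frac{w^2}4(\omega-\pi_0)^{\otimes2}$, and $g_1=g_2=w-\frac{w^2d}{4(d-1)}$. Complete families therefore give

$$E=w\Big(\zeta-1+\frac{wd}{2(d-1)}\Big).$$

All the criteria $E\le0$ and $F\le0$ miss the state whenever $w+\zeta\le1$.

**Example 2 (bound entanglement).** With indices modulo 3, let

$$\Omega=2\sum_{j,k}|jj\rangle\langle kk|+\sum_j\big(4\,\pi_j\otimes\pi_{j+1}+\pi_j\otimes\pi_{j-1}\big).$$

The state $\Omega/21$ is one of the PPT states of [28]. Put $\Phi=\mathrm{diag}(1,1,\varphi)$ with $\varphi>0$, and $N=7(2+\varphi^2)$. Then

$$\rho_\varphi=(\Phi\otimes I)\,\Omega\,(\Phi\otimes I)/N$$

is also a PPT state. We use complete families and compute the Lorentz singular values of $NT(\rho_\varphi)$.

The off-diagonal terms give $2,2,2\varphi,2\varphi,2\varphi,2\varphi$. The diagonal terms have coefficient matrix $\Phi^2\Gamma$, where $\Gamma$ is circulant with first row $(2,4,1)$. Writing $\mathbb J$ for the all-ones matrix, we have $\Gamma\Gamma^T=7I+14\mathbb J$. By (6), the remaining squared values are the eigenvalues of

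$$7\,\Phi^2(5\mathbb J-I)\Phi^2(\mathbb J-I).$$

The vector $(1,-1,0)$ has eigenvalue 7. The other two eigenvalues have sum $63+140\varphi^2$ and product $(14\sqrt7\varphi^2)^2$. Their square roots therefore differ by $[63+(140-28\sqrt7)\varphi^2]^{1/2}$. This exceeds $\sqrt7$ and $2\varphi$, so the larger root is $s_0$, and

$$N\Delta=4+\sqrt7+8\varphi-\sqrt{63+(140-28\sqrt7)\varphi^2}.$$

This is positive exactly when

$$(76-28\sqrt7)\varphi^2-16(4+\sqrt7)\varphi+40-8\sqrt7<0.$$

The left side is convex in $\varphi$ and is negative at $\varphi=6$ and at $\varphi=55$.

To compute $E$, let $p=(1,1,\varphi^2)/(2+\varphi^2)$. The diagonal part of $\rho_\varphi-\rho_1\otimes\rho_2$ has coefficient matrix $(\mathrm{diag}\,p-pp^T)\Gamma/7$. Its trace norm is $g_1/\sqrt7$, and

$$g_1=\frac{2+4\varphi^2}{(2+\varphi^2)^2},\qquad g_2=\frac{4+g_1}7.$$

Hence

$$NE=4+8\varphi+\sqrt7\,(2+\varphi^2)\Big[g_1-\sqrt{g_1(4+g_1)}\Big]<4+4\sqrt7-(4\sqrt7-8)\varphi.$$

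The last expression is negative for $\varphi\ge6$. So for $6\le\varphi\le55$, criterion (4) detects the PPT state $\rho_\varphi$, while none of the criteria $E\le0$, $F\le0$ does.

We now return to many parties. On each party take the MUM operators $G_{b,n}$ together with $I/\sqrt{d_i}$. On a block of parties take all their tensor products, except the one made only of identities. These products form a tight family on the block, because a tensor product of projectors is a projector. Theorems 2–4 therefore apply across any cut, using only single-party measurements.

Given $k$ blocks, let $G^{[j]}_\mu$ be this family on block $j$, and let $c_j$ be the constant for the dimension of that block. Split the blocks into two nonempty groups $S$ and $\bar S$. Choose weights $w_U\ge0$ on the nonempty subsets $U\subseteq S$, summing to one, and define

$$\Theta_0=I,\qquad\Theta_{U,\boldsymbol\mu}=\sqrt{w_U}\bigotimes_{j\in U}\big(G^{[j]}_{\mu_j}/c_j\big)\quad(\mu_j\ge1),$$

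with identities on the blocks in $S\setminus U$. Define $\bar\Theta$ on $\bar S$ in the same way. Let $T^{S,w}$ be the matrix with entries $\mathrm{Tr}[\rho\,\Theta\otimes\bar\Theta]$.

**Theorem 5.** *If $\rho$ is $k$-separable, then for all $S$ and all weights, $T^{S,w}$ is Lorentz-positive and $\Delta(T^{S,w})\le0$. These conditions imply*

$$\|\mathcal T_{S|\bar S}\|_1\le\prod_{j=1}^k\sqrt{a_j^2+c_j^2}\qquad\text{for all }a_j\ge0. \tag{7}$$

*Here $\mathcal T_{S|\bar S}$ is the correlation tensor of the operators $(a_jI,G^{[j]}_\mu)$, arranged as a matrix across $S|\bar S$.*

**Proof.** For a product state $\bigotimes_j\sigma_j$, the vector of expectations of the $\Theta$'s has zeroth component 1. Its spatial part has squared length

$$\sum_Uw_U\prod_{j\in U}|r(\sigma_j)|^2/c_j^2\le1.$$

So this vector lies in $L$, and the same holds for $\bar\Theta$. Lemma 2(d) gives the first claim.

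For the second, put $a=\prod_{j\in S}a_j$ and $\nu=\prod_{j\in S}(a_j^2+c_j^2)-a^2$, and choose

$$w_U=\nu^{-1}\prod_{j\in U}c_j^2\prod_{j\in S\setminus U}a_j^2.$$

Define $\bar a$, $\bar\nu$ and the weights on $\bar S$ likewise. Up to the order of rows and columns,

$$\mathcal T_{S|\bar S}=(a\oplus\sqrt\nu I)\,T^{S,w}\,(\bar a\oplus\sqrt{\bar\nu}I).$$

By Lemma 2(d), $T^{S,w}$ is a convex combination of matrices $yz^T$ with $y,z\in L$ and $y_0=z_0=1$. Each of these is mapped to a matrix of trace norm at most $\sqrt{a^2+\nu}\,\sqrt{\bar a^2+\bar\nu}$, which is the right-hand side of (7). $\square$

Inequality (7) has the form of the matricization criteria of [29, 30]. Theorem 5 is strictly stronger for every $k\ge2$. To see this, take $\rho_\varphi$ with $6\le\varphi\le55$ and append $k-2$ uncorrelated parties. Every matricization obeys (7), because $F(\rho_\varphi)\le0$ and the Hilbert–Schmidt norm is at most the trace norm. However, $S=\{1\}$ and $w_{\{2\}}=1$ give $\Delta(T^{S,w})>0$.

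Theorem 4 also gives a test for genuine tripartite entanglement. A pure three-qudit state that factorizes across one cut has $\Delta\le0$ across that cut and $\Delta\le d-1$ across the other two. By convexity, every mixture of such states satisfies

$$\Delta_{1|23}+\Delta_{2|13}+\Delta_{3|12}\le2(d-1).$$

By Theorem 3, this implies Theorem 4 of [18], which is the same inequality for $F$.

## Conclusion and discussions

We have obtained the sharp form of the multipartite coincidence inequality of [9], and the strongest bipartite criterion that follows from the coincidence bound. The latter needs one eigenvalue computation and no tuning of parameters. It uses the same data as the trace-norm criteria, namely all $M_1M_2$ pairs of settings. It is strictly stronger than those criteria and than enhanced realignment, both in detection and as a bound on concurrence.

The optimality in Theorem 2 is relative to the bound (1). We do not claim that (4) implies tests that use more of the structure of quantum states, such as the PPT criterion, the full covariance matrix criterion or criteria applied after local filtering. Indeed, the state in Example 1 is not PPT, and undoing the filter in Example 2 restores detection by realignment. Since Theorem 3 holds for each state separately, $\Delta$ can replace $E$ or $F$ after any filtering with no loss.

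Two questions remain open. The bound in Theorem 4 does not depend on the number of measurements, and the Schmidt-number witnesses of [31] suggest that it can be improved for incomplete sets of MUBs. For three or more parties, we do not have an analogue of the exact characterization in Theorem 2.
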